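\documentclass[11pt,reqno]{amsart}
\usepackage[a4paper,vmargin=30mm,hmargin=28mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,mathtools,amssymb,stmaryrd,enumitem,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\rec}[1]{\llbracket #1\rrbracket}
\newcommand{\cE}{\mathcal E}
\newcommand{\cR}{\mathcal R}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cS}{\mathcal S}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\cW}{\mathcal W}
\newcommand{\cD}{\mathcal D}
\newcommand{\cV}{\mathcal V}
\newcommand{\cL}{\mathcal L}
\newcommand{\fm}{\mathfrak m}

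\title[Sharp conditions for homogenization on nested fractals]{Sharp moment conditions for stochastic homogenization on nested fractals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cao, Jiao and Qiu proved that i.i.d.\ $p$-resistance forms on a nested fractal homogenize almost surely if their reciprocals have a moment of order $1/(p-1)$. We find the optimal order for every nested fractal and every $1<p<\infty$. It is $\log b/\log\rho$, where $\rho$ is the energy renormalization factor and the integer $b$ counts the bottlenecks of the fractal. When $b=1$, as on the Sierpi\'nski gasket, the optimal condition is a logarithmic moment. We also give a moment condition that is necessary and sufficient for every isotropic law, and for every law when the contractions are homotheties or $b=1$. Mosco convergence and, for $p=2$, a quenched invariance principle follow.
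\end{abstract}

\maketitle
{\small\tableofcontents}

\section{Introduction}
A random medium homogenizes when its large-scale behavior is deterministic. How degenerate it may be before this fails depends on the geometry. On $\mathbb Z$, i.i.d.\ resistances must be integrable. On $\mathbb Z^d$ with $d\ge2$, large resistances can be bypassed and no moment is needed \cite{ABDH}. The nested fractals of Lindstr{\o}m \cite{Lin} lie in between: they may have loops at all scales, yet finitely many points disconnect them.

Homogenization on fractal graphs goes back to Kozlov \cite{Koz}. For random environments, Kumagai and Kusuoka \cite{KK} treated uniformly elliptic conductances, and Croydon, Hambly and Kumagai \cite{CHK} relaxed the upper bound. Hambly and Metz \cite{HM} allowed small conductances on Vicsek sets. Related laws of large numbers for scalar hierarchical recursions are due to Wehr \cite{Wehr}, Li and Rogers \cite{LR}, and Jordan \cite{Jor}.

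The strongest result known to us is that of Cao, Jiao and Qiu \cite{CJQ}. They place i.i.d.\ copies of a random $p$-resistance form $D_0$, in the sense of Kajino and Shimizu \cite{KS}, on the cells of an infinite pre-nested fractal. Let $\rec{D_0}$ be the largest ratio of a reference energy to $D_0$. They prove that the renormalized effective forms $D_n$ converge almost surely to a deterministic form provided that
\begin{equation}\label{e:old}
\EE\rec{D_0}^{1/(p-1)}<\infty ,
\end{equation}
and they point out that \eqref{e:old} is optimal for the unit interval.

In this paper, we determine the optimal condition for each nested fractal. More precisely, we read off an integer $b\ge1$ from the first-level graph. Of the cells of level $n$, about $b^n$ are bottlenecks between boundary points. One such cell ruins the limit if its reciprocal is much larger than $\rho^n$, where $\rho$ is the energy renormalization factor. This suggests the condition $\sum_nb^n\PP(\rec{D_0}>\rho^n)<\infty$, that is,
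\begin{equation}\label{e:new}
\EE\rec{D_0}^{\log b/\log\rho}<\infty\quad\text{if }b\ge2,\qquad\quad
\EE\log^+\rec{D_0}<\infty\quad\text{if }b=1 .
\end{equation}
We prove that \eqref{e:new} is sufficient, and that no weaker condition on the distribution of $\rec{D_0}$ is (Corollary~\ref{c:opt}). Condition \eqref{e:old} always implies \eqref{e:new}. On the Sierpi\'nski gasket, an i.i.d.\ environment homogenizes \emph{if and only if} $\EE\log^+\rec{D_0}<\infty$.

A cell with more than three boundary points can degenerate in inequivalent ways, which $\rec{D_0}$ does not distinguish. Theorem~\ref{t:main} refines \eqref{e:new} to a condition that is necessary and sufficient for the given law. The refined condition is always sufficient. It is necessary for all isotropic laws on all nested fractals, and for all laws on \emph{balanced} nested fractals, which include those generated by homotheties and those with $b=1$. For anisotropic laws on unbalanced fractals, our only necessary and sufficient condition is the less explicit one of Theorem~\ref{t:gen}.

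The difficulty is that degenerate cells cooperate. On the gasket, any positive density of removed cells disconnects the graph at large scales; see \cite{GASM,Shi} for this percolation problem. We show that a large resistance can be followed down a single line of cells, losing only a constant factor, until the line branches. Branchings contribute only second-order terms. A reflection argument and Dickson's lemma control the ways in which they occur. We use the theorem of \cite{CJQ} as an input, for environments that are bounded below.

The paper is organized as follows. Section 2 contains the setting and the main theorems. Section 3 studies cuts, and Section 4 proves the tail estimate at the core of the argument. Section 5 proves the homogenization theorems and their converses. Sections 6 and 7 treat Mosco convergence and random walks. Appendix A contains a law of large numbers.

We write $f\lesssim g$ if $f\le Cg$ with $C$ depending only on the fractal, $p$ and the reference form.

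\section{Geometric setting and main theorems}
We follow the notation of \cite{CJQ}.

\subsection{Nested fractals}
Let $\psi_i$, $i\in I=\{1,\dots,N\}$, be similarities of $\R^d$ with common ratio $r<1$, fixed points $q_i$ and attractor $K$. Let $V_0=\{q_1,\dots,q_M\}$, $M\ge2$, be the set of essential fixed points: those $q_i$ for which $\psi_j(q_i)=\psi_k(q_l)$ for some $l$ and some $j\ne k$. Put $\psi_w=\psi_{w_1}\circ\dots\circ\psi_{w_n}$ for $w\in I^n$, and $V_n=\bigcup_{w\in I^n}\psi_w(V_0)$. We assume that $K$ is a \emph{nested fractal}, which means the following.
\begin{itemize}
\item The open set condition holds and $K$ is connected.
\item $\psi_w(K)\cap\psi_v(K)=\psi_w(V_0)\cap\psi_v(V_0)$ for distinct $w,v\in I^n$.
\item For distinct $x,y\in V_0$, the reflection $U_{xy}$ exchanging them maps each set $\psi_w(V_0)$ onto some $\psi_v(V_0)$ with $|v|=|w|$. It maps $\psi_w(V_0)$ onto itself if this set has points on both sides of the mirror.
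\end{itemize}
A point $q_j\in V_0$ lies in $\psi_i(K)$ only for $i=j$. Otherwise it would lie in $\psi_j^l\psi_i(K)$ for all $l$, hence in $n$ cells of level $n$, contrary to the open set condition.

Fix $i_0\in I$. Set $\cK=\bigcup_l\psi_{i_0}^{-l}(K)$, $\cV_n=\bigcup_l\psi_{i_0}^{-l}(V_{n+l})$ and $\Psi_w=\psi_{i_0}^{-|w|}\circ\psi_w$. The $0$-cells $\Psi_\alpha(K)$ of $\cK$ are indexed by the set $\cW$ of words that do not begin with $i_0$. In an index of a $0$-cell, initial letters $i_0$ are ignored.

\subsection{\texorpdfstring{$p$}{p}-resistance forms}
Fix $1<p<\infty$. A $p$-resistance form on a finite set $V$ is a function $E$ on $\R^V$ such that $E^{1/p}$ is a seminorm vanishing exactly on constants, and which has the generalized $p$-contraction property of \cite{KS}. These forms make up $\cQ_p(V)$. We use the following facts from \cite{KS}; see also \cite[Section 2]{CJQ}.

Traces of such forms are such forms. Harmonic extensions are unique and obey the maximum principle. The derivative $E(u;v)=\frac1p\frac d{dt}E(u+tv)|_{t=0}$ exists, is linear in $v$, and satisfies $E(u;u)=E(u)$ and $|E(u;v)|\le E(u)^{1-1/p}E(v)^{1/p}$. Truncation decreases $E$. In particular,
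\begin{equation}\label{e:gap}
(t-s)^pE(\one_{\{u\ge t\}})\le E(u)\quad\text{if $s<t$ and $u$ takes no value in }(s,t).
\end{equation}

There are $\rho>1$ and $E_0\in\cQ_p(V_0)$ with $\cR(E_0):=\cR(E_0,\dots,E_0)=E_0$, where
\[
\cR(E_1,\dots,E_N)(u)=\min\Big\{\rho\sum_{i\in I}E_i(f\circ\psi_i):f\in\R^{V_1},\ f|_{V_0}=u\Big\}.
\]
Let $\cS=\{u\in\R^{V_0}/\R\one:E_0(u)=1\}$, $\|E\|=\sup_\cS|E|$ and $\rec E=\sup_\cS1/E$. Since $\cR$ is monotone and homogeneous,
\begin{equation}\label{e:max}
\rec{\cR(E_1,\dots,E_N)}\le\max_i\rec{E_i}.
\end{equation}
We scale $E_0$ so that $E_0(u)\ge\osc(u)^p$. With $A$ ranging over the nonempty proper subsets of $V_0$, \eqref{e:gap} then gives a constant $C_1$ with
\begin{equation}\label{e:cutnorm}
\osc(u)^p\le\rec E\,E(u),\qquad
\max_A\frac1{E(\one_A)}\le\rec E\le C_1\max_A\frac1{E(\one_A)} .
\end{equation}

\subsection{Random environment}
Let $D_{0,\alpha}$, $\alpha\in\cW$, be i.i.d.\ random elements of $\cQ_p(V_0)$. Define
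\[
D^{(n)}_\alpha(u)=\rho^n\sum_{w\in I^n}D_{0,\alpha w}(u\circ\psi_w),\qquad
\cD^{(n)}(u)=\sum_{\alpha\in\cW}D^{(n)}_\alpha(u\circ\Psi_\alpha),
\]
on $V_n$ and $\cV_n$ respectively. Let $D_{n,\alpha}$ be the trace of $D^{(n)}_\alpha$ on $V_0$, so that $D_{n+1,\alpha}=\cR(D_{n,\alpha1},\dots,D_{n,\alpha N})$. Its law does not depend on $\alpha$, and we often write $D_n$. For $\alpha\ne\emptyset$ the forms $D_{n,\alpha}$, $n\ge0$, are independent.

The environment \emph{homogenizes} if there is $E_+\in\cQ_p(V_0)$ with $\cR(E_+)=E_+$ such that $\|D_{n,\alpha}-E_+\|\to0$ a.s.\ for every $\alpha$. It is \emph{isotropic} if the law of $D_0$ is invariant under all the reflections $U_{xy}$.

For $u\in\cS$ let $\hat u$ be its harmonic extension to $\bigcup_nV_n$ when every cell carries $E_0$. Put $a_v(u)=\rho^{|v|}E_0(\hat u\circ\psi_v)$, so that $a_\emptyset(u)=1$ and $\sum_ia_{vi}(u)=a_v(u)$. We quote three results from \cite{CJQ}. Any fixed point of $\cR$ may serve as $E_0$ in them.
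\begin{enumerate}[label=(Q\arabic*)]
\item (Theorem 2.11.) Under \eqref{e:old} the environment homogenizes. If also $\EE\|D_0\|^q<\infty$ for some $q>0$, then $\EE\|D_n-E_+\|^t\to0$ for all $1\le t<\infty$.
\item (Lemmas 2.8 and 2.9.) The map $\cR$ is Lipschitz for $\|\cdot\|$, and the set $\{E\in\cQ_p(V_0):\|E\|\le L,\ \rec E\le L\}$ is compact.
\item (Corollary 4.2.) There is $\theta<1$ with $a_v(u)\le\theta^{|v|}$ for all $v$ and all $u\in\cS$.
\end{enumerate}

\subsection{The bottleneck number}
A \emph{type} is a partition of $V_0$ into two nonempty parts, and we name it by either part. It is a \emph{corner type} if one part is a single point. A \emph{cut} of level $k$ is a set $B\subset V_k$ with $\emptyset\ne B\cap V_0\ne V_0$; its type is $B\cap V_0$. It \emph{splits} the cell $w\in I^k$ if $B_w:=V_0\cap\psi_w^{-1}(B)$ is neither empty nor $V_0$. By connectivity, every cut splits some cell.

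For corner types $A$ and $A'$, let $S(A,A')$ be the number of cuts $B\subset V_1$ with $B\cap V_0=A$ that split exactly one cell $i$, with $B_i$ of type $A'$. All rows of $S$ have the same sum (Lemma~\ref{l:sym}). We call this sum the \emph{bottleneck number} $b$. The cut $\{q_1\}$ shows that $b\ge1$. We say that $K$ is \emph{balanced} if all columns of $S$ also sum to $b$. Put
\[
\Lambda(t)=t^{\log b/\log\rho}\quad\text{if }b\ge2,\qquad\Lambda(t)=\log^+t\quad\text{if }b=1 .
\]
For a positive random variable $\xi$ and any $\varepsilon>0$,
\begin{equation}\label{e:Lambda}
\EE\Lambda(\xi)<\infty\iff\sum_{n\ge0}b^n\,\PP(\xi>\varepsilon\rho^n)<\infty .
\end{equation}

Let $\Gamma$ be the bipartite graph on $I\sqcup V_1$ in which $i$ is joined to the points of $\psi_i(V_0)$. A cell $i$ is a \emph{hub} if $M\ge4$ and $\Gamma-i$ has $M$ components, each containing exactly one point of $V_0$. The central cell of the Vicsek set is an example.

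\subsection{Homogenization theorems}
The first theorem assumes nothing about the law.

\begin{theorem}\label{t:gen}
The following are equivalent.
\begin{enumerate}[label=\textup{(\roman*)}]
\item The environment homogenizes.
\item $\PP(\sup_n\rec{D_{n,\alpha}}<\infty)>0$ for some $\alpha\in\cW\setminus\{\emptyset\}$.
\item $\sum_n\PP(\rec{D_n}>L)<\infty$ for some $L<\infty$.
\end{enumerate}
If they hold and $\EE\|D_0\|^q<\infty$ for some $q>0$, then $\EE\|D_n-E_+\|^t\to0$ for all $1\le t<\infty$.
\end{theorem}

Our main theorem turns this into moment conditions:
\begin{enumerate}[label=(M\arabic*)]
\item $\EE\Lambda\big(1/D_k(\one_x)\big)<\infty$ for all $k\ge0$ and $x\in V_0$;
\item if $K$ has a hub, then $\EE\log^+\rec{D_0}<\infty$.
\end{enumerate}

\begin{theorem}\label{t:main}
Let $K$ be a nested fractal and $1<p<\infty$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item If \textup{(M1)} and \textup{(M2)} hold, the environment homogenizes. It suffices to have \textup{(M1)} for $k\le k_1$, where $k_1$ depends only on the maps $\psi_i$.
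\item Conversely, if the environment homogenizes, and either it is isotropic or $K$ is balanced, then \textup{(M1)} and \textup{(M2)} hold.
\item If the environment is isotropic and \textup{(M1)} fails, then $\|D_{n,\alpha}\|\to0$ a.s.\ for every $\alpha$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{c:opt}
If $\EE\Lambda(\rec{D_0})<\infty$, the environment homogenizes. For every positive random variable $\xi$ with $\EE\Lambda(\xi)=\infty$, there is an environment such that $\rec{D_0}$ has the law of $\xi$ and $\|D_{n,\alpha}\|\to0$ a.s.
\end{corollary}
\begin{proof}
By \eqref{e:max} and \eqref{e:cutnorm}, $1/D_k(\one_x)\le\max_{w\in I^k}\rec{D_{0,w}}$, so Theorem~\ref{t:main}(a) gives the first claim. For the second, apply Theorem~\ref{t:main}(c) to $D_0=\xi^{-1}\rec G\,G$, where $G(u)=\sum_{x,y}|u(x)-u(y)|^p$.
\end{proof}

Comparison with (Q1) shows that $\log b/\log\rho\le1/(p-1)$. Thus \eqref{e:old} implies \eqref{e:new}.

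Let $\cE$ be the self-similar $p$-energy on $\cK$ induced by $E_+$. The measures $\mu,\nu_n$ and the isometries $\iota_n:L^t(\cV_n,\nu_n)\to L^t(\cK,\mu)$ are recalled in Section~\ref{s:mosco}.

\begin{theorem}\label{t:mosco}
If the environment homogenizes, then almost surely the following hold for every $1\le t<\infty$.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item If $\iota_nu_n\rightharpoonup u$ weakly in $L^t(\cK,\mu)$, then $\cE(u)\le\liminf_n\cD^{(n)}(u_n)$.
\item For each $u\in L^t(\cK,\mu)$ there are finitely supported $u_n$ with $\iota_nu_n\to u$ in $L^t(\cK,\mu)$ and $\limsup_n\cD^{(n)}(u_n)\le\cE(u)$.
\end{enumerate}
\end{theorem}

The invariance principle for $p=2$ is Theorem~\ref{t:proc}.

\subsection{Examples}
\emph{Fractals without global cut points.} On the Sierpi\'nski gaskets, the pentagasket and Lindstr{\o}m's snowflake, $b=1$ by Lemma~\ref{l:sym}(b). So a logarithmic moment suffices for every $p$. On the planar gasket all types are corner types, so this moment is also necessary for every law.

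\emph{Independent edges.} Let $D_0(u)=\sum_{\{x,y\}}c_{xy}|u(x)-u(y)|^p$ with i.i.d.\ $c_{xy}>0$. Each type separates at least $M-1$ pairs, with equality for corner types. So, on any nested fractal, the environment homogenizes if and only if $\EE\Lambda(1/\max_{j<M}c_j)<\infty$, where the $c_j$ are independent copies of $c_{xy}$. This resembles the condition of Cox and Durrett \cite{CD} in first-passage percolation. On the planar gasket it reads $\sum_n\PP(c_1<e^{-n})^2<\infty$.

\emph{The Vicsek set.} Here the $\psi_i$ are homotheties, $b=3$, $\rho=3^{p-1}$, and there is a hub. Let $\bar x$ be the corner opposite to $x$, and let $R_x(E)=\sup_u|u(x)-u(\bar x)|^p/E(u)$. The series law shows that $R_x(D_k)^{1/(p-1)}$ is an average of $3^k$ copies of $R_x(D_0)^{1/(p-1)}$. Also $1/D_k(\one_x)\le R_x(D_k)$, while $\rho/D_1(\one_x)$ is at least the value of $R_x$ on the cell at $x$. Hence the environment homogenizes if and only if $\EE R_x(D_0)^{1/(p-1)}<\infty$ for both diagonals and $\EE\log^+\rec{D_0}<\infty$. Even here, \eqref{e:old} is not necessary.

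\section{Cuts of nested fractals}
\subsection{Symmetry}
\begin{lemma}\label{l:sym}
\textup{(a)} Each $U=U_{xy}$ extends to an involutive automorphism of $\Gamma$ that fixes every $i$ with $U\psi_i(V_0)=\psi_i(V_0)$.

\textup{(b)} The rows of $S$ have equal sums. If $b=1$, or if all $\psi_i$ are homotheties, then $K$ is balanced. If $M\ge3$ and no point of $V_1\setminus V_0$ separates two points of $V_0$ in $K$, then $b=1$.

\textup{(c)} If the environment is isotropic, the law of every $D_n$ is invariant under all $U_{xy}$.
\end{lemma}
\begin{proof}
(a) We must check that $U$ preserves the number of cells with a given vertex set. Join two points of $V_n$ if they belong to a common $n$-cell. Each $q_j$ lies in a single $1$-cell, which contains no other point of $V_0$. Hence $V_1\setminus V_0$ is connected and adjacent to every $q_j$. The components of $V_2\setminus V_1$ are therefore the sets $\psi_i(V_1\setminus V_0)$, with neighborhoods $\psi_i(V_0)$. Since $U$ permutes these components, the claim follows.

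(b) The first claim follows from (a). If $b=1$, then $S$ is the identity matrix. For homotheties, $\psi_{Ui}^{-1}U\psi_i$ has the same linear part as $U$, and both maps fix the barycenter of $V_0$, so they coincide. Thus $S(UA,UA')=S(A,A')$, and the column sums are equal.

For the last claim, take a cut $B$ counted in the row of $\{q_1\}$. Its split cell has a vertex $z$ that is alone on its side. If $z\notin V_0$, then $z$ separates $q_1$ from $q_2$. So $z\in V_0$, which forces $B=\{q_1\}$.

(c) Let $g$ be a distance-preserving permutation of $V_0$ with $gx\ne x$. Then $U_{x,gx}\,g$ fixes $x$ and all fixed points of $g$. So every such $g$ is a product of reflections $U_{xy}$. This applies to each $\psi_{Ui}^{-1}U\psi_i$, and (c) follows from (a) by induction on $n$.
\end{proof}

The next lemma uses the reflection of paths, as in \cite{Lin}.

\begin{lemma}\label{l:hub}
\textup{(a)} If a cut of level $1$ and of non-corner type splits only the cell $i$, then $i$ is a hub.

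\textup{(b)} A hub contains no point of $V_0$. If there is a hub, then $b\ge2$.
\end{lemma}
\begin{proof}
(a) The graph $\Gamma-i$ has at most $M$ components, so it suffices to show that none contains two points of $V_0$. Suppose that a component $\Omega$ does. Its complement $\Omega^c$ in $\Gamma$ is connected. It also contains two points of $V_0$, because $\Omega$ lies on one side of the cut. Let $\Theta\in\{\Omega,\Omega^c\}$ have at most half of the nodes of $\Gamma$.

Choose $y\in V_0\cap\Theta$ and $z\in V_0\setminus\Theta$ with $|y-z|$ minimal. Choose $x\in V_0\cap\Theta$ with $x\ne y$, and let $U=U_{xz}$. We claim that $|y-z|\le|y-x|$. If not, then $|Uy-z|=|y-x|<|y-z|$, so $Uy\notin\Theta$ by minimality. As $x$ and $y$ are then on the same side of the mirror,
\[
|y-z|^2-|y-x|^2=|x-z|\,|y-Uy|\ge|y-z|^2,
\]
which is absurd.

By the claim, a path in $\Theta$ from $x$ to $y$ contains a point of the mirror or a cell with vertices on both sides of it. Such a node is fixed by $U$, so $\Theta\cap U\Theta\ne\emptyset$. By counting, $\Theta\cup U\Theta\ne\Gamma$. Also $x\in\Theta\setminus U\Theta$ and $z\in U\Theta\setminus\Theta$. Thus each of $\Omega,\Omega^c$ meets each of $U\Omega,U\Omega^c$.

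This is impossible. If $Ui\notin\Omega$, the connected set $U\Omega$ avoids $i$, so it lies in $\Omega$ or in $\Omega^c$. If $Ui\in\Omega$, the connected set $\Omega^c$ avoids $Ui$, so it lies in the component $U\Omega$ of $\Gamma-Ui$ or is disjoint from it.

(b) A hub $i$ is unique. Indeed, any other cell lies in one component of $\Gamma-i$, and the rest of $\Gamma$ is connected and contains $M-1\ge2$ points of $V_0$. Since the reflections permute the cells $1,\dots,M$ transitively, none of these is the hub. Hence $\{q_1\}$ and the vertex set of the component of $q_1$ in $\Gamma-i$ are two different cuts counted by $b$.
\end{proof}

\subsection{Weak blocks}
Fix $\alpha$ and $n$, and suppress $\alpha$. A word $v$ with $|v|\le n$ is a \emph{block} of depth $|v|$ and height $h=n-|v|$. It carries the form $D_{h,v}$. Disjoint blocks are independent. The block is \emph{bad} if $\rec{D_{h,v}}>1$. For a type $A$ and $m\in\mathbb Z$, it is \emph{$(A,m)$-weak} if
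\[
D_{h,v}(\one_A)<\rho^{h-m}.
\]
Thus $m$ is a threshold for the energy before renormalization. By \eqref{e:cutnorm}, a weak block is bad if $m\ge h$. By \eqref{e:max}, a bad block of positive height has a bad child.

Choose nondecreasing integers $\ell(k)$ with $\rho^{\ell(k)}\ge\max\{(\#V_k)^p,N^k\}$.

\begin{lemma}\label{l:comp}
Let $k\le n$.

\textup{(a)} If the root is $(A,m)$-weak, there is a cut $B$ of level $k$ and type $A$ such that every $w$ split by $B$ is $(B_w,m-\ell(k))$-weak.

\textup{(b)} Let $B$ be a cut of level $k$ and type $A$. If every $w$ split by $B$ is $(B_w,m)$-weak, then the root is $(A,m-\ell(k))$-weak. If $B$ splits only one cell, the root is $(A,m)$-weak.
\end{lemma}
\begin{proof}
The values on $V_k$ of the harmonic extension $f$ of $\one_A$ leave a gap $(s,t)\subset(0,1)$ of length at least $1/\#V_k$. For (a), take $B=\{f\ge t\}\cap V_k$ and use \eqref{e:gap} in each cell. For (b), use $\one_B$ as a test function.
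\end{proof}

Iterating (a) would lose a constant factor at every level, and that would change the exponent in \eqref{e:new}. The next lemma loses a single constant over any number of levels. The \emph{side blocks} of $v$ are the siblings of the nonempty prefixes of $v$.

\begin{lemma}\label{l:spine}
There is a constant $C_2$ with the following property. Let $|v|=k\le n$, and suppose that the form of every side block of $v$ satisfies $\rec\cdot\le\varepsilon$. If $\varepsilon D_n(\one_A)\le1/C_2$, then some cut $B$ of level $k$ and type $A$ splits only $v$, and
\[
\rho^kD_{n-k,v}(\one_{B_v})\le(2M)^pD_n(\one_A).
\]
\end{lemma}
\begin{proof}
Let $f$ be the harmonic extension of $\one_A$ to $V_n$. A side block $w$ of depth $j$ satisfies $\rho^jD_{n-j,w}(f\circ\psi_w)\le D_n(\one_A)$. So, by \eqref{e:cutnorm}, the smallest interval containing $f(\psi_w(V_0))$ has length at most $(\rho^{-j}/C_2)^{1/p}$. There are fewer than $N$ side blocks of each depth. For large $C_2$, the set $T$ of points of $(0,1)$ outside all these intervals therefore has measure at least $1/2$.

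For $t\in T$, take the set $\{f>t\}$ on the boundary vertices of $v$ and of its side blocks. Extend it to $V_k$ so that its indicator is constant in each side block. This is a cut $B$ of type $A$ that splits no cell other than $v$, so it splits $v$. Hence $T$ lies between the least and the greatest of the $M$ values of $f$ on $\psi_v(V_0)$. Some gap between consecutive values thus meets $T$ and has length at least $1/(2M)$. Choose $t\in T$ in this gap and apply \eqref{e:gap}.
\end{proof}

\section{Tail estimates}
The goal of this section is Proposition~\ref{p:tail}, which derives condition (iii) of Theorem~\ref{t:gen} from (M1) and (M2).

\subsection{Averaging along a stopping line}
Let $\cG\subset\cQ_p(V_0)$ be a Borel set, and let $\varphi$ be a Borel function with $0\le\varphi\le L$ on $\cG$. For $u\in\cS$ and $j\le n$ put
\begin{align*}
Z_{n,j}(u,\varphi)={}&\sum_{|v|=n-j}a_v(u)\,\varphi(D_{j,v})\one_{\{D_{j,v}\in\cG\}}\\
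&+L\sum_{h=j+1}^n\ \sum_{|v|=n-h}a_v(u)\one_{\{D_{h-1,vi}\notin\cG\text{ for some }i\}}.
\end{align*}
Then
\begin{equation}\label{e:EZ}
\EE Z_{n,j}(u,\varphi)\le\EE[\varphi(D_j);D_j\in\cG]+LN\sum_{j\le h<n}\PP(D_h\notin\cG).
\end{equation}
The following is a stopped version of \cite[Lemma 3.4]{CJQ}.

\begin{lemma}\label{l:stop}
Suppose that $D_n\in\cG$. Whenever the indicated function $\varphi$ is at most $L$ on $\cG$, we have, for $u\in\cS$ and $u'\in\R^{V_0}$,
\begin{align}
D_n(u)&\le Z_{n,j}(u,\|\cdot\|),\label{e:up}\\
|E_0(u;u')|^{p/(p-1)}&\le D_n(u')^{1/(p-1)}\,Z_{n,j}\big(u,\rec\cdot^{1/(p-1)}\big).\label{e:low}
\end{align}
\end{lemma}
\begin{proof}
On each line of descent from the root, stop at the first block that has height $j$ or has a child whose form is outside $\cG$. Let $\Sigma$ be the set of stopped blocks, and write $D_v$ for their forms. These forms all lie in $\cG$, so $\sum_{v\in\Sigma}a_v(u)\varphi(D_v)\le Z_{n,j}(u,\varphi)$.

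The form $D_n$ is the trace on $V_0$ of $f\mapsto\sum_\Sigma\rho^{|v|}D_v(f\circ\psi_v)$. Testing with $\hat u$ gives \eqref{e:up}.

Now let $f$ be the harmonic extension of $u'$ for this form. We have $\sum_\Sigma\rho^{|v|}E_0((\hat u+tf)\circ\psi_v)\ge E_0(u+tu')$, with equality at $t=0$. So the derivatives at $t=0$ agree, and
\begin{align*}
|E_0(u;u')|&=\Big|\sum_{v\in\Sigma}\rho^{|v|}E_0(\hat u\circ\psi_v;f\circ\psi_v)\Big|\\
&\le\sum_{v\in\Sigma}a_v(u)^{1-1/p}\rec{D_v}^{1/p}\big(\rho^{|v|}D_v(f\circ\psi_v)\big)^{1/p}.
\end{align*}
H\"older's inequality gives \eqref{e:low}.
\end{proof}

Let $e_h=\PP(\rec{D_h}>1)$. Since $E_0(u;u)>0$ on $\cS$, finitely many functionals $E_0(u_i;\cdot)$ span the dual of $\R^{V_0}/\R\one$. Apply \eqref{e:low} to these $u_i$, with $j=0$ and $\cG=\{E:\rec E\le1\}$. Then \eqref{e:EZ} and Markov's inequality give, for each $\varepsilon>0$,
\begin{equation}\label{e:mean}
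\PP(\rec{D_n}>\varepsilon)\le C_\varepsilon\Big(\EE\big[1\wedge\rec{D_0}^{1/(p-1)}\big]+\sum_{h\le n}e_h\Big),
\end{equation}
where $C_\varepsilon$ depends neither on $n$ nor on the law.

\subsection{A recursion for corner types}
Let $\zeta_{h,m}(A)$ be the probability that a block of height $h$ is $(A,m)$-weak, and put
\[
\phi_{h,m}=\sum_{A\text{ corner type}}\zeta_{h,m}(A),\qquad
\chi_{h,m}=\sum_{A\text{ any type}}\zeta_{h,m}(A).
\]
These are nonincreasing in $m$, and $\zeta_{h,m}(A)\le e_h$ for $m\ge h$.

To a cut $B$ we attach the monomial $\fm_B(\zeta)=\prod_{w\text{ split}}\zeta(B_w)$, with one variable for each type. By Lemma~\ref{l:comp} and independence,
\begin{equation}\label{e:mono}
\zeta_{h+k,m}(A)\le\sum_B\fm_B(\zeta_{h,m-\ell(k)}),\qquad
\fm_B(\zeta_{h,m})\le\zeta_{h+k,m-\ell(k)}(A),
\end{equation}
where $B$ denotes a cut of level $k$ and type $A$.

Dickson's lemma \cite{Dic} says that any set of monomials in finitely many variables has only finitely many minimal elements under divisibility. So there is $k_*$ such that the monomial of every cut of corner type is divisible by that of a cut of corner type and level at most $k_*$. By \eqref{e:mono},
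\begin{equation}\label{e:dick}
\fm_B(\zeta_{h,m})\le\sum_{k\le k_*}\phi_{h+k,m-\ell(k_*)}\quad\text{for every cut $B$ of corner type and any level.}
\end{equation}
Fix $k_1$ with $2^{k_1}>N^{k_*}$; in particular $k_1>k_*$.

Let $\Pi=\sum_B\fm_B$, summed over the cuts $B$ of level $1$ and corner type for which every split cell has non-corner type. In the next three lemmas, $\ell$ is a sufficiently large integer depending only on the fractal, $p$ and $E_0$. Each lemma remains true when $\ell$ is increased, so we use one value for all three.

\begin{lemma}\label{l:rec}
For $m\ge n+\ell$,
\[
\phi_{n,m}\lesssim b^n\phi_{0,m-\ell}+\sum_{h<n}b^{n-h}\big(e_h\phi_{h,m-\ell}+\Pi(\zeta_{h,m-\ell})\big).
\]
\end{lemma}
\begin{proof}
Take $\ell_0$ with $\rho^{\ell_0}\ge\max\{C_2,(2M)^p\}$, and let $\ell\ge\ell_0+\ell(1)$. Suppose that the root is $(A,m)$-weak for a corner type $A$. Then it is bad. Descend from it for as long as the current block has exactly one bad child. We stop at a block $v$ that has height $0$ or has two bad children, and no side block of $v$ is bad.

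Lemma~\ref{l:spine} gives a cut $B$ of type $A$ that splits only $v$, such that $v$ is $(B_v,m-\ell_0)$-weak. For each prefix $v'$ of $v$, the cut $B\cap V_{|v'|}$ splits only $v'$. By Lemma~\ref{l:comp}(b), $v'$ is $(B_{v'},m-\ell_0)$-weak.

Let $v'$ be the longest prefix of $v$ such that it and all its prefixes have corner type. By the definition of $b$, there are at most $b^j$ possibilities for $v'$ and its type with $|v'|=j$. We take a union bound over them.

If $v'$ has height $0$, we get the first term. Otherwise let $h+1$ be its height. If $v'\ne v$, the next prefix is a weak child of non-corner type, and we get a term of $\Pi(\zeta_{h,m-\ell})$. If $v'=v$, apply Lemma~\ref{l:comp}(a) to $v$ with $k=1$. If all split children have non-corner type, we again get a term of $\Pi(\zeta_{h,m-\ell})$. If not, some child is weak for a corner type and a different child is bad. This has probability at most $N^2e_h\phi_{h,m-\ell}$.
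\end{proof}

\subsection{Non-corner types}
\begin{lemma}\label{l:nohub}
Suppose that there is no hub, and let $m\ge h+\ell$. If $h\ge1$ and $A$ is a non-corner type, then $\zeta_{h,m}(A)\lesssim e_{h-1}^2$. Moreover,
\[
\Pi(\zeta_{h,m})\lesssim\phi_{h+1,m-\ell}\quad(h<k_1),\qquad
\Pi(\zeta_{h,m})\lesssim e_{h-k_1}\sum_{j=h-k_1}^h\phi_{j,m-\ell}\quad(h\ge k_1).
\]
\end{lemma}
\begin{proof}
By Lemma~\ref{l:hub}(a), every cut of level $1$ and non-corner type splits at least two cells. So the first two bounds follow from \eqref{e:mono}.

Let $h\ge k_1$. Expand each factor of each term of $\Pi$ by \eqref{e:mono} with $k=k_1$. This bounds $\Pi(\zeta_{h,m})$ by a bounded number of terms $\fm_B(\zeta_{h-k_1,m-\ell(k_1)})$. Here $B$ is a cut of level $k_1+1$ and corner type, each $1$-cell split by $B\cap V_1$ has non-corner type, and $\one_B$ is constant in the other $1$-cells.

We claim that $\fm_B$ is a proper multiple of the monomial of some cut of corner type. Suppose first that some cell $w$ of level $2\le j\le k_1$ is split by $B\cap V_j$ with corner type. The part of $B$ in $w$ is then a cut of corner type whose monomial divides $\fm_B$. The division is proper, because the $1$-cell containing $w$ has at least two split children. If there is no such $w$, the number of split cells at least doubles at each level. Then $\deg\fm_B\ge2^{k_1}>N^{k_*}$, and the divisor provided by Dickson's lemma is proper. This proves the claim.

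Bound one surplus factor by $e_{h-k_1}$ and the divisor by \eqref{e:dick}.
\end{proof}

Suppose now that $i_*$ is a hub. Let $\sigma$ be the permutation of $V_0$ such that $a$ and $\psi_{i_*}(\sigma a)$ lie in the same component of $\Gamma-i_*$. In a block of height $h$, put $v_j=i_*^j$. For $j<h$ and $a\in V_0$, the children of $v_j$ in the component of $\sigma^ja$ form the \emph{arm} $(j,a)$. It meets the rest of the network only at its ends $\psi_{v_j}(\sigma^ja)$ and $\psi_{v_{j+1}}(\sigma^{j+1}a)$. The arms $(j,a)$, $j<h$, joined end to end, form the \emph{leg} of $a$. Making an indicator constant on each leg shows that
\begin{equation}\label{e:leg}
\text{for each type $A$, some cut $B$ of level $h$ and type $A$ splits only $v_h$, with $B_{v_h}=\sigma^hA$.}
\end{equation}

\begin{lemma}\label{l:withhub}
Suppose that there is a hub, and put
\[
W_{h,m}=\sum_{0\le j<h}\phi_{h-j,\,m-\ell-\lceil j/2\rceil},\qquad
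\Delta_{h,m}=W_{h,m}(W_{h,m}+\chi_{0,m-\ell}).
\]
Then, for every non-corner type $A$,
\[
\zeta_{h,m}(A)\lesssim\chi_{0,m-\ell}+\Delta_{h,m},\qquad
\Pi(\zeta_{h,m})\lesssim\sum_{k\le k_*}\phi_{k,m-\ell}+\Delta_{h,m}.
\]
\end{lemma}
\begin{proof}
Choose $\ell_1$ with $\sum_{j\ge0}\rho^{-(\ell_1+j/2)/p}\le1/3$ and $\rho^{\ell_1}\ge(3M)^p$, and let $\ell\ge\ell_1+\ell(k_*)$. Let $c_{j,a}$ be the minimum of $\sum_wD_{0,w}(f\circ\psi_w)$, summed over the blocks $w$ of height $0$ in the arm $(j,a)$, over all $f$ with values $1$ and $0$ at its ends. Call the arm \emph{thin} if $c_{j,a}<\rho^{-(m-\ell_1-\lceil j/2\rceil)}$.

Extending the minimizer by zero gives $D_{h-j,v_j}(\one_{\sigma^ja})\le\rho^{h-j}c_{j,a}$. So a given leg contains a thin arm with probability at most $W_{h,m}$. The legs and the block $v_h$ are independent.

Suppose that the block is $(A,m)$-weak, and let $f$ be the harmonic extension of $\one_A$. Then $\sum_wD_{0,w}(f\circ\psi_w)<\rho^{-m}$. By the choice of $\ell_1$, the values of $f$ at the two ends of a leg without thin arms differ by at most $1/3$. There are three cases.
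\begin{itemize}
\item No leg has a thin arm. Then $v_h$ is $(\sigma^hA,m-\ell_1)$-weak by \eqref{e:gap}.
\item Exactly one leg has a thin arm. Both parts of $A$ have at least two points, so $\osc(f\circ\psi_{v_h})\ge1/3$. By \eqref{e:gap}, $v_h$ is $(A',m-\ell_1)$-weak for some $A'$.
\item At least two legs have thin arms.
\end{itemize}
Hence
\[
\zeta_{h,m}(A)\le\zeta_{0,m-\ell_1}(\sigma^hA)+M^2\Delta_{h,m},
\]
which gives the first bound. All factors in a term $\fm_B$ of $\Pi$ are at most $1$, so
\[
\fm_B(\zeta_{h,m})\le\prod_{i\text{ split}}\zeta_{0,m-\ell_1}(\sigma^hB_i)+NM^2\Delta_{h,m}.
\]
By \eqref{e:leg}, applied in each split cell, the product is the monomial of a cut of level $h+1$ and corner type, evaluated at $\zeta_{0,m-\ell_1}$. Now use \eqref{e:dick}.
\end{proof}

\subsection{Summability}
\begin{proposition}\label{p:tail}
Assume \textup{(M1)} for $k\le k_1$, and \textup{(M2)}. Then $\sum_n\PP(\rec{D_n}>L)<\infty$ for some $L$.
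\end{proposition}
\begin{proof}
Put
\[
g=\EE\big[1\wedge\rec{D_0}^{1/(p-1)}\big]+\sum_{k\le k_1}\sum_{m\ge0}b^m\phi_{k,m}+\sum_{m\ge0}\chi_{0,m},
\]
where the last sum is omitted if there is no hub. Note that $e_0\le g$. By \eqref{e:Lambda}, $g$ is finite. Multiplying $D_0$ by a constant $L$ multiplies every $D_n$ by $L$, and $g\to0$ as $L\to\infty$ by dominated convergence. So it suffices to prove that $\sum_he_h<\infty$ when $g$ is small. Define
\[
\gamma_{n,m}=\max_{0\le h\le n\wedge m}b^{m-h}\phi_{h,m},\qquad
s_n=\sum_{h\le n}e_h+\sum_{m\ge0}\gamma_{n,m},\qquad s_{-1}=0,
\]
where an empty maximum is $0$. We will show that
\begin{equation}\label{e:boot}
s_n\le C_*\big(g+s_{n-1}(g+s_{n-1})\big),
\end{equation}
with $C_*$ independent of $n$ and of the law. For small $g$, induction then gives $s_n\le2C_*g$ for all $n$, as required.

Fix $n$, and write $\gamma_m=\gamma_{n-1,m}$, $s=s_{n-1}$ and $\eta=g+s(g+s)$.

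\smallskip
\emph{Step 1: non-corner types.} We claim that
\begin{equation}\label{e:step1}
\sum_{m}\sum_{h<n,\ h\le m-\ell}b^{m-h}\Pi(\zeta_{h,m})\lesssim\eta,\qquad
\sum_{h<n}\zeta_{h,h+2\ell}(A)\lesssim\eta\quad\text{for non-corner }A.
\end{equation}

Without a hub, use Lemma~\ref{l:nohub}. In the first sum, the terms with $h<k_1$ contribute $O(g)$. The others satisfy $b^{m-h}\Pi(\zeta_{h,m})\lesssim e_{h-k_1}\gamma_{m-\ell}$ and contribute $O(s^2)$. The second sum is $O(e_0+s^2)$.

With a hub, we have $b\ge2$. For $h<n$ and $h\le m-\ell$,
\[
W_{h,m}\le b^{h-m+\ell}\sum_{j\ge0}b^{-\lfloor j/2\rfloor}\gamma_{m-\ell-\lceil j/2\rceil}\lesssim b^{h-m}\tilde\gamma_m,\qquad
\tilde\gamma_m:=\sum_{i\ge0}2^{-i}\gamma_{m-\ell-i},
\]
and $\sum_m\tilde\gamma_m\le2s$. By monotonicity, $(j+1)\chi_{0,j}\le g$ for $j\ge0$. Therefore
\[
\sum_{h<n,\ h\le m-\ell}b^{m-h}\Delta_{h,m}\lesssim\tilde\gamma_m^2+(m-\ell+1)\chi_{0,m-\ell}\,\tilde\gamma_m\lesssim(s+g)\tilde\gamma_m .
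\]
Sum over $m$. The remaining terms in Lemma~\ref{l:withhub} contribute $O(g)$, since $\sum_hb^{-h}\le2$. This proves \eqref{e:step1}.

\smallskip
\emph{Step 2: corner types.} Let $\gamma'_m=\max_{0\le h\le n\wedge(m-2\ell)}b^{m-h}\phi_{h,m}$. For $m\ge2\ell$, Lemma~\ref{l:rec} gives
\[
\gamma'_m\lesssim b^m\phi_{0,m-\ell}+s\gamma_{m-\ell}+\sum_{h<n,\ h\le m-2\ell}b^{m-h}\Pi(\zeta_{h,m-\ell}).
\]
So $\sum_m\gamma_m'\lesssim\eta$ by \eqref{e:step1}. Together with the second part of \eqref{e:step1}, this also gives
\begin{equation}\label{e:step2}
\sum_{h<n}\chi_{h,h+2\ell}\lesssim\eta .
\end{equation}

\emph{Step 3: bad blocks.} Let $\varepsilon=1/(C_1C_2)$, and fix $k_0\ge1$ with $(2M)^pC_1\rho^{-k_0}<\rho^{-2\ell}$. Consider a bad block of height $h\ge k_0$. By \eqref{e:cutnorm}, its form satisfies $D_h(\one_A)<C_1$ for some $A$. It has a bad descendant $v$ of height $h'=h-k_0$.

Suppose that all other descendants of height $h'$ have $\rec\cdot\le\varepsilon$. Then so do the side blocks of $v$, by \eqref{e:max}. Lemma~\ref{l:spine} then shows that $v$ is $(A',h'+2\ell)$-weak for some $A'$. By independence,
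\[
e_h\lesssim e_{h'}\,\PP(\rec{D_{h'}}>\varepsilon)+\chi_{h',h'+2\ell}.
\]
For $h\le n$, the probability on the right is $O(g+s)$ by \eqref{e:mean}. For $h<k_0$ we have $e_h\le N^he_0\lesssim g$. Summing and using \eqref{e:step2}, we get $\sum_{h\le n}e_h\lesssim\eta$.

Finally, $\gamma_{n,m}\lesssim\gamma'_m+\sum_{m-2\ell<h\le m\wedge n}e_h$. Summing over $m$ proves \eqref{e:boot}.
\end{proof}

\section{Stochastic homogenization}
\subsection{The general criterion}
Let $D'_n$ be the forms obtained from the environment $D_{0,\alpha}+E_0$, which satisfies \eqref{e:old}. Then $D_n\le D'_n$. For $\alpha\ne\emptyset$, the forms $D'_{n,\alpha}$ are independent, and they converge a.s.\ by (Q1). By the second Borel--Cantelli lemma, every environment therefore satisfies
\begin{equation}\label{e:upper}
\sum_n\PP(\|D_n\|>L)<\infty\quad\text{for some }L.
\end{equation}

If $\sum_h\PP(D_h\notin\cG)<\infty$, then a.s.\ $D_{n,\alpha}\in\cG$ for large $n$. In that case (Q3) and Lemma~\ref{l:lln} give, for fixed $\alpha$, $u$, $j$ and $\varphi$,
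\begin{equation}\label{e:Zlim}
\limsup_{n\to\infty}Z_{n,j}(u,\varphi)\le\EE[\varphi(D_j);D_j\in\cG]+LN\sum_{h\ge j}\PP(D_h\notin\cG)\quad\text{a.s.}
\end{equation}

\begin{proof}[Proof of Theorem~\ref{t:gen}]
Clearly (i) implies (ii), and (ii) implies (iii) by independence. Assume (iii). By \eqref{e:upper}, we have $\sum_n\PP(D_n\notin\cG)<\infty$ for a set $\cG=\{E:\|E\|\le L,\ \rec E\le L\}$. This set is compact by (Q2).

Along a subsequence $n_i$, the law of $D_{n_i}$ converges weakly to a law $\nu$ on $\cG$. Let $D^\nu_k$ be the effective forms of an environment with law $\nu$. By (Q1), they converge to a fixed point $E_+\in\cQ_p(V_0)$. By the continuity of $\cR$, $D_{n_i+k}$ converges in law to $D_k^\nu$ for each fixed $k$. A diagonal argument gives $j_i\to\infty$ such that $D_{j_i}\to E_+$ in probability.

Now take $E_+$ as the reference form, redefining $\cG$ with a larger $L$. (The scaling of $E_0$ plays no role in Lemma~\ref{l:stop}.) Let $\varphi$ be $\|\cdot\|$ or $\rec\cdot^{1/(p-1)}$, and use a bound for $\varphi$ on $\cG$ in \eqref{e:Zlim}. Along $j=j_i$, the right side of \eqref{e:Zlim} tends to $1$. So \eqref{e:up}, and \eqref{e:low} with $u'=u$, give
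\[
\limsup_nD_{n,\alpha}(u)\le1\le\liminf_nD_{n,\alpha}(u)\quad\text{a.s., for each }u\in\cS.
\]
Thus a.s.\ $D_{n,\alpha}\to E_+$ on a countable dense subset of $\cS$. Since $D_{n,\alpha}$ eventually lies in the compact set $\cG$, it converges in norm. This proves (i).

If $\EE\|D_0\|^q<\infty$, then $\|D'_n\|^t$ converges in $L^1$ by (Q1). Since $\|D_n\|\le\|D'_n\|$, the last assertion follows by uniform integrability.
\end{proof}

Theorem~\ref{t:main}(a) now follows from Proposition~\ref{p:tail}.

\subsection{Necessity}
\begin{proof}[Proof of Theorem~\ref{t:main}(b)]
If there is a hub, \eqref{e:leg} and \eqref{e:cutnorm} give $\rec{D_{0,i_*^n}}\le C_1\rho^n\rec{D_n}$. So Theorem~\ref{t:gen}(iii) implies (M2).

Suppose that $\EE\Lambda(1/D_k(\one_y))=\infty$ for some $k$ and $y$. Fix $\varepsilon>0$, and let $t_n=\PP(D_k(\one_y)<\varepsilon\rho^{-n})$. By \eqref{e:Lambda}, $\sum_nb^nt_n=\infty$.

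Nesting $n$ cuts counted by $S$ produces a cut $B$ of level $n$ and corner type that splits a single cell $w$, with $B_w$ of corner type. These cuts are counted by $S^n$, and each is determined by $w$ and $B_w$. If $K$ is balanced, there are thus $b^n$ distinct cells $w$ for which $B_w$ can be taken of type $\{y\}$. In general, at least $b^n/M$ distinct cells occur, each with some corner type. In the isotropic case all corner types give the same probability $t_n$, by Lemma~\ref{l:sym}(c). In either case, testing with $\one_B$ gives
\[
\PP\big(\min_xD_{n+k}(\one_x)<\varepsilon\big)\ge1-(1-t_n)^{b^n/M}\gtrsim1\wedge b^nt_n .
\]
Hence
\begin{equation}\label{e:div}
\sum_n\PP\big(\min_xD_n(\one_x)<\varepsilon\big)=\infty\quad\text{for every }\varepsilon>0,
\end{equation}
and condition (iii) of Theorem~\ref{t:gen} fails.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}(c)]
We first show that there is $c>0$ with the following property. For each $u\in\cS$ there are a cell $i$, a vertex $z\in\psi_i(V_0)\setminus V_0$ and $t\in[-1,1]$ such that
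\begin{equation}\label{e:gain}
\rho\sum_{j\ne i}E_0\big((\hat u+t\one_z)\circ\psi_j\big)\le\rho\sum_{j\ne i}E_0(\hat u\circ\psi_j)-c .
\end{equation}
We argue with currents, as in \cite[Lemma 4.1]{CJQ}. Choose $i$ with $E_0(\hat u\circ\psi_i)>0$. The currents $E_0(\hat u\circ\psi_i;\one_x)$, $x\in V_0$, sum to zero and do not all vanish. So two of them are nonzero, and one of these is at a vertex $z=\psi_i(x)\notin V_0$. Since $\hat u$ is harmonic at $z$, the left side of \eqref{e:gain} has nonzero derivative at $t=0$. This gives \eqref{e:gain} with $c$ depending on $u$. By uniqueness, $\hat u$ depends continuously on $u$, so the compactness of $\cS$ gives a uniform $c$.

Take $L$ as in \eqref{e:upper}, and put
\[
\delta_n=\PP(\|D_n\|>L),\qquad \widetilde D_n=D_n\one_{\{\|D_n\|\le L\}},\qquad \beta_n=\sup_{u\in\cS}\EE\widetilde D_n(u).
\]
For any extension $f$ of $u\in\cS$ to $V_1$, possibly random,
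\begin{equation}\label{e:test}
\EE\widetilde D_{n+1}(u)\le NL\delta_n+\rho\sum_j\EE\widetilde D_{n,j}(f\circ\psi_j).
\end{equation}
Taking $f=\hat u$ gives $\beta_{n+1}\le\beta_n+NL\delta_n$, so $\beta_n$ converges to some $\beta\ge0$.

Let $0<\varepsilon\le1$. By isotropy, $\eta_n=\PP(D_n(\one_x)<\varepsilon)$ does not depend on $x$, and $\sum_n\eta_n=\infty$ by \eqref{e:div}. Given $u$, take $i,z,t$ as in \eqref{e:gain}. Use $f=\hat u+t\one_z$ on the event $\{D_{n,i}(\one_{\psi_i^{-1}z})<\varepsilon\}$, and $f=\hat u$ off it.

This event is independent of the cells $j\ne i$. On it, the triangle inequality shows that the term $j=i$ of \eqref{e:test} increases by at most $C_L\varepsilon^{1/p}$. Therefore
\[
\beta_{n+1}\le\beta_n+NL\delta_n-\eta_n\big(c\beta_n-C_L\varepsilon^{1/p}\big).
\]
If $\beta>0$, a small $\varepsilon$ gives a contradiction. So $\beta=0$.

The triangle inequality in a basis of $\R^{V_0}/\R\one$ gives $\EE\|\widetilde D_n\|\lesssim\beta_n\to0$. Apply \eqref{e:up} and \eqref{e:Zlim} with $\cG=\{E:\|E\|\le L\}$, and let $j\to\infty$. Then $D_{n,\alpha}(u)\to0$ a.s.\ for each $u$ in the basis, and so $\|D_{n,\alpha}\|\to0$ a.s.
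\end{proof}

\section{Mosco convergence of the energies}\label{s:mosco}
From now on the environment homogenizes, and $E_+$ is the reference form. We recall the objects of \cite[Section 6]{CJQ}.

The energies $\cE_{0,k}(f)=\rho^k\sum_{|v|=k}E_+(f\circ\psi_v)$ increase to a limit $\cE_0(f)$. A function on $\bigcup_kV_k$ with finite limit extends continuously to $K$, and its oscillation is $O(\cE_0(f)^{1/p})$. These extensions form the space $\cF_0$. Put $\cE(u)=\sum_\alpha\cE_0(u\circ\Psi_\alpha)$ for continuous $u$ on $\cK$, and $\cE(u)=\infty$ if $u$ has no continuous representative.

The measure $\mu$ restricts on each $0$-cell to the equally weighted self-similar probability measure. Let $\mu_n$ be the law of $\psi_w(q)$ for uniform $(w,q)\in I^n\times V_0$, and let $\nu_n=\sum_\alpha\mu_n\circ\Psi_\alpha^{-1}$. Finally, $\iota_nu=u\circ\pi_n$, where $\pi_n$ moves each point within an $n$-cell and pushes $\mu$ to $\mu_n$ on each $0$-cell.

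The $L^1$ compactness in \cite{CJQ} rests on \eqref{e:old}. We replace it by compactness in measure.

\begin{lemma}\label{l:cpt}
Almost surely, the following hold for every $\alpha\in\cW$.

\textup{(a)} Let $u_n\in\R^{V_n}$, and suppose that $D^{(n)}_\alpha(u_n)$ is bounded along a subsequence. Then there is $f\in\cF_0$ such that, along a further subsequence, $u_n-u_n(q_1)\to f$ pointwise on $\bigcup_kV_k$, $\cE_0(f)\le\liminf D^{(n)}_\alpha(u_n)$, and
\[
\mu_n\{|u_n-u_n(q_1)-f|>\varepsilon\}\to0\quad\text{for every }\varepsilon>0 .
\]

\textup{(b)} For each $f\in\cF_0$ there are $u_n\in\R^{V_n}$ with $u_n=f$ on $V_0$, $\max_{V_n}|u_n-f|\to0$ and $D^{(n)}_\alpha(u_n)\to\cE_0(f)$.
\end{lemma}
\begin{proof}
Almost surely, for every $k$, the trace $\rho^k\sum_{|v|=k}D_{n-k,\alpha v}(\cdot\circ\psi_v)$ of $D^{(n)}_\alpha$ on $V_k$ converges to $\cE_{0,k}$. For (b), take the harmonic extension of $f|_{V_{k(n)}}$, with $k(n)\to\infty$ slowly enough, and use the maximum principle. This is the construction of \cite{CJQ}.

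In (a), convergence of the traces bounds $u_n-u_n(q_1)$ on each $V_k$. A diagonal argument gives a pointwise limit $f$, with $\cE_{0,k}(f)\le\liminf D^{(n)}_\alpha(u_n)$ for every $k$. It remains to prove convergence in measure.

For an integer $L$, call $w\in I^n$ \emph{exceptional} if some proper prefix of $w$ has a child block with $\rec\cdot>L$. Lemma~\ref{l:lln}, with weights $N^{-|v|}$, shows that a.s., for all large $L$, the upper limit of the proportion of exceptional words is at most
\[
N\sum_{h\ge0}\PP(\rec{D_h}>L).
\]
By Theorem~\ref{t:gen}(iii) and dominated convergence, this tends to $0$ as $L\to\infty$.

Let $w$ be non-exceptional, and let $w|j$ be its prefix of length $j<n$. The oscillation of $u_n$ on $\psi_{w|j}(V_1)$ is at most $C(L\rho^{-j})^{1/p}$, where $C$ depends on the energy bound. Summing over $j\ge k$ gives
\[
|u_n(x)-u_n(\psi_{w|k}(q_1))|\le C'(L\rho^{-k})^{1/p}\quad\text{for }x\in\psi_w(V_0).
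\]
Let $n\to\infty$, then $k\to\infty$, then $L\to\infty$. The pointwise convergence on $V_k$ and the continuity of $f$ finish the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:mosco}]
(1) Pass to a subsequence along which the energies converge to their lower limit, which we may assume finite. Apply Lemma~\ref{l:cpt}(a) in all $0$-cells, using a diagonal argument. The functions $\iota_nu_n$ are bounded in $L^t$, so the constants $u_n(\Psi_\alpha(q_1))$ are bounded for each $\alpha$, and we may assume that they converge.

Then $u_n$ converges on $\bigcup_k\cV_k$ to a function $f$ that is continuous on $\cK$, and $\iota_nu_n\to f$ in measure on each $0$-cell. By Fatou's lemma, $\cE(f)\le\liminf\cD^{(n)}(u_n)$. By Egorov's theorem along a further subsequence, the weak limit $u$ equals $f$ almost everywhere.

(2) We follow \cite{CJQ}. If $\cE(u)=\infty$, approximate $u$ by continuous functions of compact support. Otherwise, the supremum of $|u|$ on $\Psi_\alpha(K)$ is at most $\|u\|_{L^t(\Psi_\alpha(K))}+C\cE_0(u\circ\Psi_\alpha)^{1/p}$. So $u^\varepsilon=(u-\varepsilon)_+-(-u-\varepsilon)_+$ vanishes outside finitely many $0$-cells. Moreover $\cE(u^\varepsilon)\le\cE(u)$, and $u^\varepsilon\to u$ in $L^t$ as $\varepsilon\to0$. The sequences given by Lemma~\ref{l:cpt}(b) for $u^\varepsilon\circ\Psi_\alpha$ agree on $\cV_0$, so they can be glued. Let $\varepsilon\to0$ slowly.
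\end{proof}

\section{Convergence of the random walks}
Let $p=2$. Let $X^{(n)}$ be the continuous-time walk associated with $\cD^{(n)}$ on $L^2(\cV_n,\nu_n)$. It can be realized as $X^{(n)}_t=\psi_{i_0}^n(X^{(0)}_{(N\rho)^nt})$. Let $X$ be the diffusion associated with $\cE$ on $L^2(\cK,\mu)$. It has a jointly continuous heat kernel with two-sided sub-Gaussian bounds; see \cite[Section 7]{CJQ} and the references there. So it is a conservative Feller diffusion, and its law $\cL_x(X)$ is weakly continuous in the starting point $x$ \cite[Theorem 19.25]{Kal}.

\begin{theorem}\label{t:proc}
Let $p=2$, and suppose that the environment homogenizes. Then, for almost every environment, in the Skorokhod $J_1$ topology:
\begin{enumerate}[label=\textup{(\alph*)}]
\item $\cL_z(X^{(n)})\Rightarrow\cL_z(X)$ for every $z\in\bigcup_k\cV_k$;
\item for every $x_0\in\cV_0$, if $X^{(0)}$ starts at $x_0$, then the law of $\big(\psi_{i_0}^n(X^{(0)}_{(N\rho)^nt})\big)_{t\ge0}$ converges weakly to $\cL_{q_{i_0}}(X)$.
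\end{enumerate}
\end{theorem}

Under \eqref{e:old}, \cite[Theorem 7.2]{CJQ} allows any fixed convergent sequence of starting points. We do not claim this under our weaker hypothesis.

\begin{proof}
As in \cite[Lemma 7.1]{CJQ}, there is a finitely supported function that equals $1$ on $\psi_{i_0}^{1-h}(V_{h-1})$ and has $\cD^{(0)}$-energy $O(\rho^{-h}\max_i\|D_{h-1,i}\|)$. This tends to $0$, so the walks are recurrent and do not explode.

(a) Fix $z\in\cV_k$. Let $O$ be the union of the $k$-cells containing $z$, let $\partial=(\cV_k\cap O)\setminus\{z\}$, and let $\tau$ be the hitting time of $\partial$. For $y\in\partial$ and $\lambda>0$, put $h_n(x)=\EE_x[e^{-\lambda\tau};X^{(n)}_\tau=y]$, and define $h$ likewise for $X$. By \cite[Theorem 4.3.1]{FOT}, these are the unique minimizers on $O$ of the energy plus $\lambda$ times the squared $L^2$ norm, among functions equal to $\one_y$ on $\partial$.

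We show that $h_n(z)\to h(z)$, following \cite[Lemma 7.11]{CJQ}. Lemma~\ref{l:cpt} applies to $k$-cells by scaling. By part (b), the upper limit of the discrete minima is at most the continuous minimum. By part (a) and the bound $0\le h_n\le1$, every subsequence of $h_n$ has a further subsequence that converges, at the vertices and in $L^2$, to a minimizer of the continuous problem. That minimizer is $h$, so $h_n(z)\to h(z)$. Hence the law of $(\tau,X^{(n)}_\tau)$ from $z$ converges to that of $(\tau,X_\tau)$.

Let $Y^{n,k}_t$ be the last point of $\cV_k$ visited by $X^{(n)}$ up to time $t$, and define $Y^k$ from $X$ in the same way. By the strong Markov property, the successive holding times and positions of $Y^{n,k}$ converge jointly in law to those of $Y^k$. The latter holding times are positive and have infinite sum, because $X$ is continuous and conservative and $\cV_k$ is locally finite. So $Y^{n,k}\Rightarrow Y^k$.

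Both $|X^{(n)}_t-Y^{n,k}_t|$ and $|X_t-Y^k_t|$ are at most $r^k\operatorname{diam}K$ for all $t$. Since $z\in\cV_k$ for all large $k$, letting $k\to\infty$ proves (a).

(b) Put $x_n=\psi_{i_0}^n(x_0)$. For fixed $k$ and large $n$, the point $x_n$ lies in $\psi_{i_0}^k(K)$. Let $\tau$ be the hitting time of $\psi_{i_0}^k(V_0)$.

For $\cD^{(0)}$, the set $\psi_{i_0}^{-h}(V_1)$ has resistance diameter $O(\rho^h\max_i\rec{D_{h-1,i}})$, and it contains both $\psi_{i_0}^{-h}(V_0)$ and $\psi_{i_0}^{1-h}(V_0)$. The maxima are bounded in $h$ almost surely. Sum over $h\le n-k$ and rescale. The $\cD^{(n)}$-resistance from $x_n$ to $\psi_{i_0}^k(V_0)$ is then at most $C\rho^{-k}$, where $C$ depends only on $x_0$ and the environment. This resistance bounds the Green function of the killed walk, so $\EE_{x_n}\tau\le C(N\rho)^{-k}$.

Up to time $\tau$, the walk stays within $r^k\operatorname{diam}K$ of $q_{i_0}$. Afterwards it is a mixture of the walks started at the $M$ points of $\psi_{i_0}^k(V_0)$. By (a) and the continuity of $x\mapsto\cL_x(X)$, the law of $X^{(n)}_{\tau+\cdot}$ tends to $\cL_{q_{i_0}}(X)$ as $n\to\infty$ and then $k\to\infty$. In the same limit $\tau\to0$ in probability. Since $X$ has continuous paths, (b) follows.
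\end{proof}

\appendix
\section{A law of large numbers for summable defects}
\begin{lemma}\label{l:lln}
Let $0\le a_v\le\theta^{|v|}$ for some $\theta<1$, with $\sum_{|v|=k}a_v=1$ for every $k$. Let $\xi_{h,v}$ be random variables with values in $[0,L]$ and mean $\varepsilon_h$, where $\sum_h\varepsilon_h<\infty$. Suppose that, for each $h$ and $k$, the variables $\xi_{h,v}$, $v\in I^k$, are independent. Then
\[
T_n:=\sum_{h=0}^n\ \sum_{|v|=n-h}a_v\xi_{h,v}\longrightarrow\sum_{h\ge0}\varepsilon_h\quad\text{a.s.}
\]
\end{lemma}
\begin{proof}
The inner sum has mean $\varepsilon_h$ and variance at most $L\theta^{n-h}\varepsilon_h$. By the Minkowski and Cauchy--Schwarz inequalities,
\[
\operatorname{Var}T_n\le L\Big(\sum_{h\le n}\theta^{(n-h)/2}\varepsilon_h^{1/2}\Big)^2\le\frac L{1-\sqrt\theta}\sum_{h\le n}\theta^{(n-h)/2}\varepsilon_h .
\]
The right side is summable in $n$, so $T_n-\EE T_n\to0$ almost surely.
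\end{proof}

\end{document}
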